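\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bn}{{\mathbf n}}

\begin{document}

\title{Hessian curves and parabolic curves with many connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real polynomials of degree $d$ in two variables whose Hessian curve has $2d^2-O(d)$ compact connected components. Thus the Harnack bound is sharp for Hessian curves up to a linear term. We also construct smooth real surfaces of degree $d$ in $\RR P^3$ whose parabolic curve is smooth and has at least $(\frac{14}{3}-o(1))d^3$ connected components.
\end{abstract}

\maketitle

\section{Introduction}

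Given a polynomial $P$, write $\Hess(P)$ for the determinant of its matrix of second derivatives. This note deals with the real locus of $\{P=\Hess(P)=0\}$, where $P$ is a generic real form of degree $d$. For a form in three variables this locus consists of the real flexes of a plane curve, and its maximal cardinality $d(d-2)$ has been known since Klein \cite{Kle} (see \cite{BL} for a tropical construction).

For a form in four variables one obtains the \emph{parabolic curve} of the surface $P=0$. Let $\mathcal P(d)$ be its maximal number of connected components, the surface and the curve being smooth. Harnack's inequality gives $\mathcal P(d)\le 10d^3+O(d^2)$, and Arnold's problem \cite[2001-2]{Arn} asks for the growth of $\mathcal P(d)$.

The parabolic curve of the graph of a polynomial $Q(X,Y)$ projects onto the \emph{Hessian curve} $\Hess(Q)=0$. Problem \cite[2001-1]{Arn} asks for the maximal number $\mathcal H(d)$ of compact connected components in $\RR^2$ of a smooth Hessian curve with $\deg Q=d$. Here Harnack's inequality reads
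$$\mathcal H(d)\le (2d-5)(d-3)+1=2d^2-11d+16 .$$

Ortiz-Rodr\'iguez \cite{Ort} proved that $\mathcal H(d)\ge\frac{(d-1)(d-2)}2$ and that $\mathcal P(d)\ge d\,\mathcal H(d)$. With Sottile \cite{OS} she found better examples in degrees $4$, $5$ and $6$. Bertrand and Brugall\'e \cite{BB} noticed that patchworking polynomials also patchworks their Hessians, and obtained $\mathcal H(d)\ge d^2-O(d)$, hence $\mathcal P(d)\ge d^3-O(d^2)$. We know of no better published asymptotic bounds; see \cite{Gua} for a recent account. Our first result determines $\mathcal H(d)$ up to a linear term.

\begin{thm}\label{plane}
There is a constant $C$ such that, for every $d\ge4$, some real polynomial $Q_d(X,Y)$ of degree $d$ has a smooth Hessian curve with at least $2d^2-Cd$ compact connected components in $\RR^2$. Hence
$$\mathcal H(d)=2d^2-\Theta(d).$$
\end{thm}

The inequality $\mathcal P(d)\ge d\,\mathcal H(d)$ cannot produce more than $2d^3$ components. A construction in dimension three does better.

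\begin{thm}\label{space}
There are smooth real algebraic surfaces of degree $d$ in $\RR P^3$ whose parabolic curve is smooth and has at least $(\frac{14}3-o(1))d^3$ connected components as $d\to\infty$.
\end{thm}

We do not know whether $\mathcal H(d)$ equals the Harnack bound for $d\ge5$, nor whether the constant $\frac{14}3$ is optimal.

Theorem \ref{plane} is proved in section \ref{consplane} with the tools of section \ref{glue}, and Theorem \ref{space} in section \ref{consspace} with those of section \ref{gluespace}. Both proofs rest on Viro's patchworking \cite{Vir}, applied to Hessians as in \cite{BB}.

\section{Gluing of Hessian curves}\label{glue}

A connected component of a real curve given by $n-1$ equations in $n$ variables is \emph{regular} if the differentials of the equations are independent along it. An \emph{oval} is a compact regular component. Ovals survive small perturbations of the equations.

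The $2$-jet at a given point of a polynomial of degree $d\ge2$ is arbitrary. In the plane, the vanishing of all second derivatives is a condition of codimension $3$ on this jet. In space, being a singular point or a flat point of the surface is a condition of codimension $4$. So by Sard's theorem a generic Hessian curve is smooth, and so are a generic surface and its parabolic curve. To prove the two theorems it is therefore enough to produce ovals with polynomials of degree at most $d$.

We need the following form of patchworking. Let $A\subset\ZZ^n$ be finite, let $\nu:A\to\ZZ$, and put $z_m=c_mt^{\nu(m)}X^m$ for $m\in A$, with $c_m\in\RR$ and $t>0$. Fix $n-1$ homogeneous polynomials in the variables $z_m$, and let $C_t\subset(\RR^*)^n$ be their common zero set. A \emph{cell} is a subset of $A$ on which the difference of $\nu$ and some affine function is minimal; we also regard it as a polytope. For a cell $\sigma$, define $C_\sigma\subset(\RR^*)^n$ by the same equations, with $z_m=c_mX^m$ for $m\in\sigma$ and $z_m=0$ otherwise. If $\dim\sigma=n-1$, then $C_\sigma$ is invariant under a one-parameter subgroup.

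\begin{lemma}\label{patch}
If $\sigma$ is a common facet of two $n$-dimensional cells $T_+$ and $T_-$, each regular component of $C_\sigma$ is asymptotic to one end of $C_{T_+}$ and to one end of $C_{T_-}$. Glue these two ends. Then every circle formed by regular components of the curves $C_T$, $\dim T=n$, gives an oval of $C_t$ for small $t$, and distinct circles give distinct ovals.
\end{lemma}

\begin{proof}
We may change coordinates monomially, rescale them by powers of $t$, divide all $z_m$ by a common monomial, and replace $t$ by a power of itself. So assume that $\sigma\subset\{m_n=0\}$ and that $\nu(m)\ge\gamma|m_n|$ for an integer $\gamma>0$, with equality exactly on $T_+\cup T_-$. Put $\xi=t^\gamma X_n$ and $\eta=t^\gamma/X_n$. The equations become polynomial in $\xi,\eta,t$. They define $C_\sigma$ for $\xi=\eta=t=0$, and the two curves $C_{T_\pm}$ for $\eta=t=0$ and for $\xi=t=0$. Near a regular solution of the first system, the implicit function theorem expresses $X_1,\dots,X_{n-1}$ as functions of $(\xi,\eta,t)$ in a fixed small cube. Restricting to a branch of $\xi\eta=t^{2\gamma}$, we get a regular arc of $C_t$ which joins the two ends.

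What remains of the circle is compact in each $C_T$, and persists in the coordinates rescaled according to $T$. We thus obtain an oval. In the coordinates attached to $T$ it converges to the part of the circle lying in $C_T$, so it determines the circle.
\end{proof}

A lattice simplex $T$ is \emph{primitive} if its vertices form an affine basis of $\ZZ^n$. In this case the map $X\mapsto[X^m]_{m\in T}$ identifies $(\RR^*)^n$ with the complement of the coordinate hyperplanes in $\RR P^n$.

Now let $n=2$ and $A\subset\ZZ_{\ge1}^2$. For $Q=\sum z_m$ we have
$$X^2Y^2\Hess(Q)=\frac12\sum_{m,m'\in A}b(m,m')z_mz_{m'},$$
where
$$b\bigl((i,j),(k,l)\bigr)=(il-jk)^2-il(i+l-1)-jk(j+k-1).$$
Note that $b(m,m)<0$. Call a segment $[m,m']$ \emph{long} if
$$b(m,m')>\sqrt{b(m,m)\,b(m',m')},$$
and call a triangle long if its three edges are long.

\begin{prop}\label{long}
Suppose that the cells of $\nu$ form a primitive triangulation, and let $Q_t=\sum_{(i,j)\in A}t^{\nu(i,j)}X^iY^j$. For small $t$, each interior vertex and each interior edge which belongs to long triangles only gives its own oval of the curve $\Hess(Q_t)=0$.
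\end{prop}

\begin{proof}
Let $T$ be a long triangle with vertices $m_1,m_2,m_3$. In coordinates $u_r$ which are positive multiples of the $z_{m_r}$, the curve $C_T$ is the conic
$$-u_1^2-u_2^2-u_3^2+2\kappa_3u_1u_2+2\kappa_2u_1u_3+2\kappa_1u_2u_3=0,\qquad \kappa_r>1.$$
Its determinant $2\kappa_1\kappa_2\kappa_3+\sum\kappa_r^2-1$ is nonzero. The coordinate lines cut $\RR P^2$ into four triangles, and the conic meets each line at two points, both on a side of the positive triangle. So each of the three other triangles contains a single arc, which joins the two points of one line. The positive triangle contains three disjoint arcs. As the conic is connected, none of them has both ends on the same side, so they cut off the three corners.

We apply Lemma \ref{patch}. Around an interior vertex, the arcs cutting off the corresponding corners all lie in the positive quadrant and form a circle. Consider next an edge $[m_1,m_2]$ shared by two triangles with third vertices $m_3$ and $m_3'$. By primitivity, $z_{m_3}z_{m_3'}/z_{m_1}^2$ is a positive multiple of a power of $z_{m_2}/z_{m_1}$. Hence the two arcs attached to this edge outside the positive quadrant lie in the same quadrant, and form a circle.
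\end{proof}

We shall find triangulations with very few non-long edges in triangles whose hypotenuse has irrational slope. The next proposition shows that a polynomial of degree $d$ has room for two such triangles, of total area $\frac12(d-1)^2$. It follows Viro's principle of smoothing several quasihomogeneous singular points independently.

\begin{prop}\label{two}
Let $\alpha_0,\alpha_1>0$ with $\alpha_0+\alpha_1=1$, and let $e=d-1$. For $r=0,1$ let $Q^r=\sum c^r_{ij}X^iY^j$ be a real polynomial supported in $\{\alpha_ri+j\le\alpha_re\}$, whose Hessian curve has $k_r$ ovals. Then some real polynomial of degree at most $d$ has a Hessian curve with at least $k_0+k_1$ ovals.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1$. For $0\le i\le e$, we look for a polynomial $q_i(Y)$ whose $j$-th Taylor coefficient at $Y=r$ is
$$\varepsilon^{\alpha_r(e-i)-j}c^r_{ij}\qquad\text{for } r=0,1\text{ and }0\le j\le\alpha_r(e-i).$$
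These are at most $e-i+2$ conditions, so Hermite interpolation gives a solution of degree at most $d-i$. Its coefficients stay bounded as $\varepsilon\to0$, because the data do. The polynomial $Q=\sum X^iq_i(Y)$ has degree at most $d$, and
$$\varepsilon^{-\alpha_re}\,Q(\varepsilon^{\alpha_r}X,\,r+\varepsilon Y)\longrightarrow Q^r(X,Y),$$
since every Taylor coefficient that was not prescribed is multiplied by a positive power of $\varepsilon$. Hessian curves are affinely covariant, so for small $\varepsilon$ that of $Q$ has at least $k_r$ ovals near the point $(0,r)$.
\end{proof}

\section{Construction in the plane}\label{consplane}

Let $\alpha\in(0,1)$ be a quadratic irrational. Put
$$w(i,j)=\alpha i+j,\qquad A=\{m\in\ZZ^2_{\ge1}\mid w(m)\le\alpha e\},$$
where $e$ is large. In this section constants depend only on $\alpha$, and $|\cdot|$ is the maximum norm.

\begin{lemma}\label{triang}
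There is a function $\nu:A\to\ZZ$ whose cells form a primitive triangulation in which all but $O(e)$ edges are long.
\end{lemma}

\begin{proof}
Since $w$ is injective on $\ZZ^2$, the function $(w-w(m))^2$ vanishes on $A$ only at $m$. So every point of $A$ is a vertex of the subdivision defined by $w^2$. A generic small perturbation of $w^2$ with rational values refines this subdivision to a triangulation with vertex set $A$, which is primitive. Clearing denominators gives $\nu$.

Let $[m,m']$ be an edge, ordered so that $v=m-m'$ satisfies $\delta=w(v)>0$. It lies in a cell of $w^2$, so no pair of points of $A$ with sum $m+m'$ has a smaller sum of values of $w^2$. Consequently
\begin{equation}\label{nou}
\text{no $u\in\ZZ^2$ satisfies $0<w(u)<\delta$ and $m-u,\ m'+u\in\ZZ_{\ge1}^2$.}
\end{equation}
Some coordinate of $v$ is positive. Taking for $u$ the corresponding unit vector, we get $\delta\le1$. By Dirichlet's theorem there is then $u\in\ZZ^2$ with $0<w(u)<\delta$ and $|u|\le2/\delta$. By Liouville's inequality $1/\delta=O(|v|)$. So \eqref{nou} shows that the least of the four coordinates of $m$ and $m'$, say $\rho$, satisfies
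\begin{equation}\label{rho}
\rho\le 2/\delta=O(|v|).
\end{equation}

Suppose that $|v|$ is large. As $|w(v)|\le1$, the coordinates $v_1,v_2$ have opposite signs and absolute values at least $\alpha|v|/2$. The ends of the edge can be written $(I,J-|v_2|)$ and $(I-|v_1|,J)$, and their determinant is
$$D=IJ-(I-|v_1|)(J-|v_2|)\ge\max(I|v_2|,J|v_1|)\ge\tfrac\alpha2|v|\max(I,J).$$
By the formula for $b$, the edge is long as soon as $D^2>4IJ(I+J)$. Now $\min(I,J)\le\rho+|v|$, so \eqref{rho} gives
$$4IJ(I+J)\le8\min(I,J)\max(I,J)^2=O\bigl(|v|\max(I,J)^2\bigr).$$
Hence the edge is long once $|v|$ exceeds a constant. For the other edges both $|v|$ and $\rho$ are bounded, and there are $O(e)$ such segments with ends in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We may assume that $d$ is large. Let $e=d-1$. The triangulation of Lemma \ref{triang} has $\frac12\alpha e^2+O(e)$ vertices, of which $O(e)$ are on the boundary. By Euler's formula it has $\frac32\alpha e^2+O(e)$ interior edges. Only $O(e)$ triangles are not long, so Proposition \ref{long} gives a polynomial supported in $A$ whose Hessian curve has at least $2\alpha e^2-O(e)$ ovals. Do this for $\alpha_0=\sqrt2-1$ and for $\alpha_1=2-\sqrt2$. Proposition \ref{two} then yields $2e^2-O(e)$ ovals in degree $d$.
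\end{proof}

\section{Gluing of parabolic curves}\label{gluespace}

Let $V=\RR^3$ be the space of exponents, let $n_1,n_2,n_3$ be its coordinate forms, and put $n_0=-n_1-n_2-n_3$. Consider a Laurent polynomial $F=\sum z_m$ and a smooth point of the surface $F=0$ in $(\RR^*)^3$. Put $v=\sum z_m\,m\in V$. In the coordinates $u_r=dX_r/X_r$ the tangent plane is $v^\perp\subset V^*$, and the matrix $S=(X_rX_{r'}\partial_r\partial_{r'}F)$ defines the quadratic form $B-B_0$, where
$$B(u)=\sum_m z_m\langle u,m\rangle^2,\qquad B_0(u)=\sum_{r=1}^3n_r(v)u_r^2 .$$
The parabolic curve is given by $\sum z_m=H=0$, where $H=-v^{\mathsf T}\adj(S)\,v$ is a quartic form in the $z_m$. Indeed, on the surface, the bordered determinant $H$ agrees with the Hessian of a homogenization of $F$ up to a nonzero constant and a monomial. So Lemma \ref{patch} applies. On the surface, $H$ is unchanged as a function of the $z_m$ when all exponents are translated.

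Applying an element of $GL_3(\ZZ)$ to all exponents does change the parabolic curve. It amounts to keeping the exponents fixed and taking for $n_1,n_2,n_3$ another basis of the dual lattice. We adopt the second point of view, and shall choose a very distorted basis.

Let $T$ be a primitive tetrahedron. The relations $v=\sum_{a\in T}z_a\,a$ and $\sum_{a\in T} z_a=0$ make the four $z_a$ linear forms on $V$. They identify the surface $\sum_{a\in T}X^a=0$ with the complement of the four lines $z_a=0$ in the real projective plane $\mathbb P(V)$; this is the logarithmic Gauss map of \cite{Kap}. These lines meet at the six points $[a-b]$, for $a\ne b$ in $T$. Thus $H$ becomes a quartic form on $V$. Write $\bz=\prod_{a\in T}z_a$ and $\bn=n_0n_1n_2n_3$.

\begin{lemma}\label{formula}
Let $\omega\in V^*$ be nonzero, and put $\{f,g\}=\det(f,g,\omega)$ for $f,g\in V^*$. In the chart $\omega=1$ we have
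$$H=\bz+\bn+W_n,\qquad W_n=\sum_{a\in T}\sum_{r=0}^3\{z_a,n_r\}^2\prod_{b\ne a}z_b\prod_{r'\ne r}n_{r'} .$$
\end{lemma}

\begin{proof}
We may assume that $\bz\bn\ne0$ at $v$. Restrict $B$ and $B_0$ to $v^\perp$, and compute determinants with the area form $\{\,,\}$. Then $H=-\det(B-B_0)$. We have $\det B_0=n_1n_2n_3(n_1+n_2+n_3)=-\bn$, and the dual form of $B_0$ on $V/\RR v\cong\ker\omega$ is $B_0^*=\sum_{r=0}^3dn_r^2/n_r$. Since $B_0$ is the form $B$ of the standard tetrahedron, we likewise have $\det B=-\bz$ and $B^*=\sum_adz_a^2/z_a$. It remains to combine the identity $\det(B-B_0)=\det B\,\det B_0\,\det(B^*-B_0^*)$ with
\[
\det(B^*-B_0^*)=-\frac1\bz-\frac1\bn-\sum_{a,r}\frac{\{z_a,n_r\}^2}{z_an_r}.\qedhere
\]
\end{proof}

Fix a rational vector $p\in V$ and a rational linear form $\ell$ with $\ell(p)=0$. Suppose that the numbers $p_a=z_a(p)$ are nonzero, and that $\ell$ takes distinct values at the vertices of $T$. Consider the cubic form
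$$K=\sum_{a\in T}p_a^2\prod_{b\ne a}z_b .$$
For $\zeta\in V$ put $x_a=z_a(\zeta)/p_a$ and $S_r=\sum p_ax_a^r$, so that $S_0=S_1=0$. Then $K(\lambda p+\zeta)=\bz(p)\prod(\lambda+x_a)\sum p_a/(\lambda+x_a)$. Expanding at $\lambda=\infty$ gives
\begin{equation}\label{pencil}
K(\lambda p+\zeta)=\bz(p)\Bigl(\lambda S_2+S_2\sum x_a-S_3\Bigr).
\end{equation}
Here $S_2$ is the form $B^*$ at $p$, whose determinant is $-1/\bz(p)$. So the cubic $K=0$ has a node at $p$. Under the above assumptions, we say that $T$ has
\begin{itemize}
\item \emph{weight $1$} if $\bz(p)<0$, that is, if the node is isolated;
\item \emph{weight $3$} if $\bz(p)>0$ and $\ell K<0$ at all points other than $p$ of the two tangent lines $S_2=0$.
\end{itemize}

\begin{lemma}\label{pieces}
Given finitely many tetrahedra of weight $1$ or $3$, the basis $n_1,n_2,n_3$ can be chosen so that each such $T$ has the following properties.
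\begin{enumerate}
\item The quartic $H=0$ has no real singular point and meets each line $z_a=0$ at four distinct real points. Moreover $H>0$ at the six points $[a-b]$.
\item The Euler characteristic of $E_T=\{H\le0\}\subset\mathbb P(V)$ is the weight of $T$.
\item If $T=\{a,b,c,c'\}$ and $\ell(a)>\ell(b)$, an arc of the quartic cuts off the corner $[a-b]$ of the triangle $\{z_a=1,\ z_b,z_c,z_{c'}\le0\}$, and $H>0$ on the part cut off.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of the basis.} No edge is parallel to $p$. So there is a rational form $g$, independent of $\ell$, which vanishes on $p$ but on no edge vector. Put
$$\mu_r=(-1)^r\binom3r(g-r\ell),\qquad r=0,\dots,3 .$$
Then $\sum\mu_r=0$ and $\prod\mu_r=9\prod(g-r\ell)$. After replacing $g$ by a large multiple, this product is positive on all edge vectors. After multiplying $g$ and $\ell$ by a common positive integer, $\mu=(\mu_1,\mu_2,\mu_3)$ is an integer matrix of rank $2$.

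By the Smith normal form, $\mu=UMU'$ with $U,U'\in GL_3(\ZZ)$ and $M$ strictly upper triangular. For a large integer $s$ we take
$$n=U(\mathrm{Id}+sM)U'\in GL_3(\ZZ).$$
As $n/s\to\mu$, two singular values of $n$ have order $s$, and so the third has order $s^{-2}$. Hence
$$n=s\mu^s+O(s^{-2}),$$
where $\mu^s$ has rank $2$ and tends to $\mu$. Its kernel is spanned by a vector $p^s$ tending to $p$. Put $\mu_0^s=-\mu_1^s-\mu_2^s-\mu_3^s$, and let $K_s$ be the cubic defined with $p^s$ in place of $p$.

\emph{The limit quartic.} The quadratic differential $\sum_r(d\mu_r^s)^2\prod_{r'\ne r}\mu^s_{r'}$ comes from the plane $V/\RR p^s$. It has cubic coefficients, and the radial vector lies in its kernel. So it equals $-\ell_s(v)\det(v,p^s,dv)^2$ for a linear form $\ell_s$ vanishing at $p^s$. For $\mu$ itself the coefficient of $dg^2$ is $-54\ell^3$, so the differential is $-54\,\ell\,(\ell\,dg-g\,d\ell)^2$. Thus $\ell_s\to\kappa\ell$ with $\kappa>0$.

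We have $\{z_a,\det(v,p^s,\cdot)\}=\pm(p^s_a-\omega(p^s)z_a)$, and $\sum(p^s_a-\omega(p^s)z_a)^2/z_a=\sum(p_a^s)^2/z_a$. It follows that $W_{\mu^s}=-\ell_sK_s$. Since $W_n$ is homogeneous of degree $5$ in $n$, Lemma \ref{formula} gives
\begin{equation}\label{limit}
-s^{-5}H=\ell_sK_s-s^{-1}\prod_r\mu_r^s+O(s^{-3}).
\end{equation}
So, for a Euclidean norm $|\cdot|$, the functions $G_s=-s^{-5}H/|v|^4$ on $\mathbb P(V)$ converge with all their derivatives to $G=\kappa\ell K/|v|^4$.

On the line $z_a=0$ the form $\ell K=p_a^2\,\ell\prod_{b\ne a}z_b$ has four simple real roots. At $[a-b]$ we have $H=\bn>0$ for large $s$. This proves (1), except for smoothness.

Near $[a-b]$, in the chart $z_a=1$, the linear part of $\ell K$ is
$$-(\ell(a)-\ell(b))(p_c^2z_{c'}+p_{c'}^2z_c).$$
So on a small fixed square $-\delta\le z_c,z_{c'}\le0$, the function $G_s$ is strictly decreasing in both variables, negative at the origin, and positive on the two far sides. This proves (3).

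\emph{Small critical values.} By \eqref{pencil} and the assumption on $T$, the curve $\ell K=0$ has exactly two real singular points. One is $p$, where the leading term is a multiple of $\ell S_2$ and has no multiple factor. The other is a transverse intersection $p'$ of the line and the cubic.

Near $p'$, the function $\ell_sK_s/|v|^4$ has a nondegenerate critical point with value $0$. By \eqref{limit}, the only critical value of $G_s$ near $p'$ is $-9s^{-1}g(p')^4/|p'|^4+o(s^{-1})$, which is negative.

Near $p$, use a chart with $\omega(p)=1$, normalize $\omega(p^s)=1$, and write $v=p^s+\zeta$. The affine function $n_r$ has constant term $O(s^{-2})$ and linear part $s\mu_r^s+O(s^{-2})$. So Lemma \ref{formula} gives $H=\bz-s^5\ell_sK_s+R$ with
$$R=O(s^{-1}+s^2|\zeta|^2+s^4|\zeta|^4),\qquad \nabla R=O(1+s^2|\zeta|+s^4|\zeta|^3).$$
On a fixed neighbourhood of $p$ we have $\ell_sK_s=O(|\zeta|^3)$ and $|\zeta|^2=O(|\nabla(\ell_sK_s)|)$. At a critical point of $G_s$ we have $|\nabla H|=O(|H|)$. If the neighbourhood is small and $s$ is large, these estimates give $s^5|\zeta|^2=O(1+s^2|\zeta|)$ at such a point. Hence $|\zeta|=O(s^{-5/2})$, and $H=\bz(p)+o(1)$ there. So the critical values of $G_s$ near $p$ are negative in weight $3$ and positive in weight $1$. In particular $0$ is a regular value of $G_s$, which completes (1).

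\emph{Euler characteristic.} Choose $\varepsilon>0$ so that $G$ has no critical value in $(0,2\varepsilon]$. For large $s$, the surface $\{G_s\ge\varepsilon\}$ is homotopy equivalent to $\{G>0\}$. In weight $3$ the surface $\{0\le G_s\le\varepsilon\}$ contains no critical point. In weight $1$ it contains exactly those near $p$, whose total index is the index of $\nabla G$ at $p$. This index is zero: in suitable coordinates the leading term of $G$ is $y(x^2+y^2)$, so $\partial_yG>0$ on a punctured neighbourhood of $p$. By the Poincar\'e--Hopf theorem, $\chi(E_T)=\chi(\{G>0\})$ in both cases.

Finally, the complement of the line $\ell=0$ is an affine plane of points $\lambda p+\zeta$, where $\zeta$ runs over the affine line $\{\omega=0,\ \ell=1\}$. By \eqref{pencil}, the fibre of $\{G>0\}$ over $\zeta$ is a half-line when $S_2(\zeta)\ne0$. In weight $1$ this always holds, and $\{G>0\}$ is a disc. In weight $3$ there are two roots of $S_2$, over which the fibre is empty, and $\{G>0\}$ consists of three discs.
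\end{proof}

Now let $\nu:A\to\ZZ$ with $A\subset\ZZ^3$, and let $\Theta$ be a set of cells which are primitive tetrahedra of weight $1$ or $3$. Call an edge \emph{even} if it is surrounded by four tetrahedra of $\Theta$, and opposite vertices of its link (a quadrilateral) are congruent modulo $2$. Call a triangle \emph{free} if it is a face of exactly one tetrahedron of $\Theta$.

\begin{prop}\label{count}
Suppose that $\Theta$ has total weight $w$, has $\rho$ even edges and has $\beta$ free triangles. Choose the basis as in Lemma \ref{pieces}. Then for small $t$ the parabolic curve of the surface $\sum_{m\in A}t^{\nu(m)}X^m=0$ has at least $w+2\rho-2\beta$ ovals in $(\RR^*)^3$.
\end{prop}

\begin{proof}
For each $T\in\Theta$, cut $\mathbb P(V)$ along the four lines $z_a=0$. This gives seven closed polygons, which correspond to seven different orthants. If $T$ and $T'$ share a face, they share the corresponding line and the restriction of $H$ to it. Each of the three segments of this line is a side of two polygons of $T$ and of two polygons of $T'$, lying in the same two orthants. Glue along these sides the polygons of the same orthant. On the quartics this is the gluing of Lemma \ref{patch}, so we have to count the resulting circles.

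Let $E$ be the compact surface obtained from the $E_T$. Each line meets $E_T$ in two intervals, away from the points $[a-b]$. So cutting raises $\chi(E_T)$ by $8$, and gluing along a common face lowers the total by $4$. Therefore $\chi(E)=w+2\beta$.

Let $[a,b]$ be an even edge with $\ell(a)>\ell(b)$. By primitivity and evenness, there is an orthant in which the monomials of $b$ and of the four vertices of the link have the sign opposite to that of $X^a$. In this orthant the four corners of Lemma \ref{pieces}(3) form a disc, which meets $E$ exactly along its boundary circle. Let $E^+$ be the union of $E$ and these $\rho$ discs. Then $\chi(E^+)=w+2\beta+\rho$.

The surface $E^+$ has no closed component. Such a component would be a union of whole polygons without free sides, all of whose corners lie in the added discs. Each of these polygons would be a triangle as in Lemma \ref{pieces}(3), with $\ell$ maximal on its tetrahedron at $a$, and adjacent polygons would have the same vertex $a$. The tetrahedra involved would then cover a neighbourhood of $a$, and $\ell$ would have a local maximum, which is absurd.

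Hence every component of $E^+$ has Euler characteristic at most $1$, and $E^+$ has at least $\chi(E^+)$ boundary circles. At most $4\beta$ of them contain an interval coming from a free triangle. The others consist of arcs of the quartics, as do the boundaries of the $\rho$ discs. This makes at least $w+2\rho-2\beta$ circles.
\end{proof}

\section{Construction in space}\label{consspace}

We now denote by $(i,j,k)$ the coordinates on $\ZZ^3$. We first exhibit tetrahedra of both weights.

\begin{lemma}\label{weights}
Let $T$ be a primitive tetrahedron with vertices $m_0$, $m_1=m_0+(1,0,0)$, $m_2$, $m_3$. Let $j_r$ be the second coordinate of $m_r-m_0$, and suppose that $j_2>|j_3|>0$. Put
$$p=(L,0,1),\qquad \ell=j+\eta(i-Lk).$$
If the integer $L$ is large, and then the rational number $\eta>0$ is small, $T$ has weight $3$ when $j_3>0$ and weight $1$ when $j_3<0$.
\end{lemma}

\begin{proof}
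For small $\eta>0$ the values of $\ell$ at the vertices are distinct. Write $p=\sum p_rm_r$ with $\sum p_r=0$. The last two coordinates and primitivity give $(p_2,p_3)=\epsilon(j_3,-j_2)$ with $\epsilon=\pm1$. The first gives $p_1=L+O(1)$, so $p_0=-L+O(1)$. Thus $\bz(p)$ has the sign of $j_3$, which settles the case $j_3<0$.

Let $j_3>0$. The remaining condition is open in $\ell$, so we may check it for $\eta=0$. A tangent line at the node corresponds to a solution of $\sum p_rx_r=\sum p_rx_r^2=0$, which we normalize by $x_0=0$ and $x_2^2+x_3^2=j_2+j_3$. By \eqref{pencil}, on this line
$$\ell K=-\bz(p)\,(p_2j_2x_2+p_3j_3x_3)\sum p_rx_r^3 .$$
As $L\to\infty$ we have $x_1=O(1/L)$, so $p_1x_1^2$ and $p_1x_1^3$ tend to $0$. Hence, up to a common sign, every limit of $(x_2,x_3)$ is $(\sqrt{j_2},\pm\sqrt{j_3})$. At this point the last two factors both equal $\epsilon j_2j_3(\sqrt{j_2}\mp\sqrt{j_3})\ne0$. So $\ell K<0$ on the tangent lines for large $L$.
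\end{proof}

The subdivision in the next proof, by cones and joins between parallel slices, is modelled on those of Itenberg and Viro \cite{IV}.

\begin{lemma}\label{block}
For $N$ even, there is a real Laurent polynomial, supported in the image of $[0,N]^3$ under an element of $GL_3(\ZZ)$, whose parabolic curve has at least $28N^3-O(N^2)$ ovals in $(\RR^*)^3$.
\end{lemma}

\begin{proof}
Let $A=[0,N]^3\cap\ZZ^3$. Put $a_k=0$ for $k$ even and $a_k=N$ for $k$ odd. For $1\le k\le N-1$, call $[1,N-1]\times\{j\}\times\{k\}$ the row $(j,k)$. Let $\Theta$ consist of the following primitive tetrahedra:
\begin{itemize}
\item[(a)] for $1\le j\le N-2$, the joins of a unit segment of the row $(j,k)$ with a side of the quadrilateral with successive vertices
$$(1,j+1,k),\quad (a_k,N,k+1),\quad (N-1,j-1,k),\quad (a_k,N,k-1);$$
\item[(b)] the joins of a unit segment of the row $(0,k)$ with a unit segment of one of the two columns $\{a_k\}\times[1,N]\times\{k\pm1\}$.
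\end{itemize}
We claim that they are cells of $\nu=\sum_{r=1}^6\Omega^{6-r}\nu_r$ for a large integer $\Omega$, where
\begin{gather*}
\nu_1=k^2,\qquad \nu_2=\mathbf 1_{i\in\{0,N\}}+2i\,\mathbf 1_{k\text{ odd}},\qquad \nu_3=-j\,\mathbf 1_{i\in\{0,N\}},\\
\nu_4=j^2,\qquad \nu_5=ij,\qquad \nu_6=i^2 .
\end{gather*}
It suffices to obtain each of them by minimizing $\nu_1,\dots,\nu_6$ in turn, each modified by an affine function of our choice.

With $\nu_1$ we select two slices $k$ and $k'=k\pm1$. With $\nu_2$ we select the rectangle $[1,N-1]\times[0,N]\times\{k\}$ and the segment $\{a_k\}\times[0,N]\times\{k'\}$. With $\nu_3$ we select either the rectangle and the point $(a_k,N,k')$, or the row $(0,k)$ and the whole segment. In the first case, $\nu_4$ reduces the rectangle to two consecutive rows, and $\nu_5$ reduces these to a row $(j,k)$ and the point $(1,j+1,k)$ or $(N-1,j-1,k)$. In the second case, $\nu_4$ reduces the segment to a unit segment, and $\nu_5$ is affine on what is left. In both cases $\nu_6$ selects any unit segment of the row. This proves the claim.

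Lemma \ref{weights} applies to all of $\Theta$, with common $L$ and $\eta$. We count up to $O(N^2)$. Family (a) has $2N^3$ tetrahedra of weight $3$ and $2N^3$ of weight $1$. Family (b) has $2N^3$ tetrahedra, all of weight $3$. So the total weight is $14N^3$.

As $N$ is even, opposite vertices of the quadrilaterals in (a) are congruent modulo $2$. Hence the following edges are even:
\begin{itemize}
\item the $N^3$ unit segments of the rows in (a);
\item the $4N^3$ edges from an inner lattice point of such a row to a vertex of its quadrilateral;
\item the $2N^3$ edges from an inner lattice point of a row in (b) to an inner lattice point of one of its columns.
\end{itemize}
Each row in (a) contributes at most $8$ free triangles, and each row in (b) contributes $O(N)$. So Proposition \ref{count} gives $14N^3+2\cdot7N^3-O(N^2)$ ovals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Fix $N$, and let $F$ and $\gamma\in GL_3(\ZZ)$ be given by Lemma \ref{block}. Tile $\RR^3$ by the images under $\gamma$ of the cubes of the grid $(N+2)\ZZ^3$. The tiles are the linearity domains of a convex function which is integral on $\ZZ^3$. The Newton simplex of polynomials of degree $d$ contains $\frac{d^3}{6(N+2)^3}-O_N(d^2)$ of them.

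In the interior of each such tile, place the coefficients of a copy of $F$ multiplied by a monomial, and let all other coefficients be zero. Multiplication by a monomial does not change the surface in $(\RR^*)^3$. So by Lemma \ref{patch}, the ovals of all these copies give distinct ovals of the parabolic curve of one polynomial of degree at most $d$. Homogenizing it in degree $d$ and perturbing generically, we get
$$\liminf_{d\to\infty}\frac{\mathcal P(d)}{d^3}\ge\frac{28N^3-O(N^2)}{6(N+2)^3}.$$
The right-hand side tends to $\frac{14}3$ as $N\to\infty$.
\end{proof}

\end{document}
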